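\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\nuc}[1]{\|#1\|_{\mathrm{nuc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{Every interval of $\varepsilon$-hypercyclicity occurs on every separable infinite-dimensional Banach space}
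\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be any separable infinite-dimensional real or complex Banach space, let $0<\eps<1$, and let $\Ical$ be either $[\eps,1)$ or $(\eps,1)$. We construct an invertible nuclear perturbation of the identity on $X$ which, for $0<\delta<1$, is $\delta$-hypercyclic exactly when $\delta\in\Ical$. This extends the Hilbert space theorem of F\'avaro, Pellegrino, Pinto and Ribeiro to all such spaces and to both kinds of endpoint. It also settles the question of whether each of these spaces supports an $\eps$-hypercyclic operator that is not hypercyclic.
\end{abstract}

\bigskip\noindent
{\bf Keywords:} $\eps$-hypercyclicity, nuclear perturbations of the identity, Hermite interpolation, linear dynamics.

\bigskip\noindent
{\bf 2020 Mathematics Subject Classification:} Primary 47A16; Secondary 47B10.

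\section{Introduction}

Let $T$ be a bounded linear operator on a separable infinite-dimensional Banach space $X$. The operator $T$ is \emph{hypercyclic} when some orbit $\{T^nx:n\in\Nzero\}$ is dense in $X$; background can be found in \cite{BM}. By a theorem of Ansari \cite{Ansari} and Bernal-Gonz\'alez \cite{Bernal}, hypercyclic operators exist on every such space.

Badea, Grivaux and M\"uller \cite{BGM} weakened density by allowing a relative error. Given $0<\eps<1$, they call $x\in X$ an \emph{$\eps$-hypercyclic vector} for $T$ if each $y\in X\setminus\{0\}$ satisfies
\[
\|T^nx-y\|\leq\eps\|y\|
\]
for some $n\in\Nzero$, and they call $T$ \emph{$\eps$-hypercyclic} if such a vector exists. The set
\[
\Ical(T):=\{\delta\in(0,1):T\text{ is }\delta\text{-hypercyclic}\}
\]
is either empty or an interval with right endpoint $1$. It was shown in \cite{BGM} that $\Ical(T)=(0,1)$ only for hypercyclic operators, and that $\ell_1$ supports $\eps$-hypercyclic operators which are not hypercyclic. Bayart \cite{BayartHilbert} gave examples on Hilbert space. Tapia-Garc\'ia \cite{Tapia} gave examples on all separable spaces with a complemented copy of $c_0$ or $\ell_p$, $1\leq p<\infty$, and recorded as open the question of whether every separable infinite-dimensional Banach space carries one.

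The finer problem of prescribing $\Ical(T)$ was taken up by Bayart \cite{BayartThreshold}. He obtained $\inf\Ical(T)=\eps$ on certain unconditional sums of spaces with unconditional bases, and on spaces with a complemented subspace of this kind. On $\ell_1$ he proved that his operator satisfies $\Ical(T)=(\eps,1)$, and he asked whether $[\eps,1)$ can occur. F\'avaro, Pellegrino, Pinto and Ribeiro \cite{FPPR} showed that it does on the complex separable Hilbert space. All of these examples are built from operator-weighted shifts, so they need a decomposition of the space. We remove every assumption on the space and treat both kinds of endpoint.

\begin{theoremA}
Let $X$ be a separable infinite-dimensional real or complex Banach space. Let $0<\eps<1$, let $\Ical$ be either $[\eps,1)$ or $(\eps,1)$, and let $\theta>0$. There is an invertible operator $T$ on $X$ such that $T-I_X$ is nuclear, with nuclear norm less than $\theta$, and, for every $0<\delta<1$,
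\[
T\text{ is }\delta\text{-hypercyclic}
\quad\Longleftrightarrow\quad
\delta\in\Ical .
\]
Moreover, $T^{-1}$ is not $\delta$-hypercyclic for any $0<\delta<1$.
\end{theoremA}

The theorem concerns the given norm of $X$; no renorming is used. We know of no earlier example with $\Ical(T)=(\eps,1)$ on a Hilbert space. The last assertion contrasts with the fact that the inverse of an invertible hypercyclic operator is hypercyclic. Since the zero operator has $\Ical(T)=\emptyset$ and a hypercyclic operator has $\Ical(T)=(0,1)$, we obtain a complete classification.

\begin{corollaryB}
On every separable infinite-dimensional Banach space, the sets of the form $\Ical(T)$ are exactly $\emptyset$, $(0,1)$, and the intervals $[\eps,1)$ and $(\eps,1)$ with $0<\eps<1$.
\end{corollaryB}

A construction valid on all spaces cannot rely on shifts, because on the Argyros--Haydon space \cite{AH} every operator is a compact perturbation of a scalar. Our operator is $T=e^A$, where $A$ is a limit of nilpotent operators of finite rank. At each stage we approximate a target by a vector $z$ lying in an invariant subspace at a prescribed distance from a fixed unit vector $g$. A block obtained from Hermite interpolation then sends the orbit close to $z$. Meanwhile, a functional annihilating the subspace keeps all orbits away from the large multiples of $g$.

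Several ideas come from earlier work. Testing against large multiples of one vector, and fixing the threshold by an intermediate value argument, appear in \cite{BayartThreshold}. Our way of reaching the closed endpoint follows \cite{FPPR}: the thresholds increase to $\eps$, there is a strict margin off one line, and that line is treated by compactness. The use of perturbations of the identity by shifts with very small weights goes back to Salas \cite{Salas95,Salas07} and to \cite{Ansari,Bernal}.

Section~\ref{sec:prelim} contains the notation and four elementary lemmas. Section~\ref{sec:construction} constructs the operator $A$, and Section~\ref{sec:main} proves Theorem~A.

\section{Preliminaries}\label{sec:prelim}

From now on, $X$ is a separable infinite-dimensional Banach space over $\K\in\{\mathbb R,\mathbb C\}$. We write $\N=\{1,2,\ldots\}$ and $\Nzero=\N\cup\{0\}$. Subspaces are closed, operators are bounded and linear, and composition is denoted by juxtaposition. The nuclear operators on $X$ form an ideal of $\Lop(X)$, which is complete for the nuclear norm $\nuc{\cdot}\geq\|\cdot\|$. The space $\K^2$ carries the Euclidean norm. For a polynomial $p$, we denote by $|p|$ the sum of the moduli of its coefficients. This norm is submultiplicative.

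\begin{lemma}\label{lem:fresh}
Let $F\subset X$ be a finite-dimensional subspace.
\begin{enumerate}
\item[\rm(i)] If $Y\subset X$ has finite codimension and $E$ is a finite-dimensional normed space, there are operators $\iota:E\to Y$ and $\pi:X\to E$ with $\pi\iota=I_E$ and $\pi(F)=\{0\}$.
\item[\rm(ii)] There is a finite-codimensional subspace $Y_0$ such that $\|v\|\leq2\|v+w\|$ for all $v\in F$ and $w\in Y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take an injective $\iota:E\to Y$ with $\iota(E)\cap F=\{0\}$. Define $\pi$ on $\iota(E)\oplus F$ by the two required identities, and extend it by the Hahn--Banach theorem. Part (ii) is Mazur's lemma: intersect the kernels of norming functionals for the points of a finite $\frac12$-net of the unit sphere of $F$.
\end{proof}

For an operator $A$ on a Banach space, a functional $\varphi$ on that space and $m\in\N$, put
\[
\rho_m(A,\varphi):=\sup_{\|u\|=1}\frac{|\varphi(e^{mA}u)|}{\|u\|+\|e^{mA}u\|}.
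\]
For fixed $m$ and $\varphi$, this is a norm-continuous function of $A$. Writing $\varphi=(\varphi-\psi)+\psi$, we see that every functional $\psi$ gives the bound
\begin{equation}\label{eq:witness}
\rho_m(A,\varphi)\leq\max\{\|\psi-\varphi\|,\|\psi e^{mA}\|\}.
\end{equation}
We shall also use the following fact. If $Y\subset\ker A$ is a subspace and $(A'-A)(X)\subset Y$, then
\begin{equation}\label{eq:modY}
\bigl((A')^j-A^j\bigr)(X)\subset Y\qquad(j\in\Nzero).
\end{equation}
This follows by induction from $(A')^{j+1}-A^{j+1}=A((A')^j-A^j)+(A'-A)(A')^j$.

\begin{lemma}\label{lem:stable}
Let $A\in\Lop(X)$ have finite rank and let $\varphi\in X^*$. There is a finite-codimensional subspace $Y\subset\ker A$ such that every $A'\in\Lop(X)$ with $(A'-A)(X)\subset Y$ satisfies
\[
\rho_m(A',\varphi)\leq4\rho_m(A,\varphi)\qquad(m\in\N).
\]
\end{lemma}

\begin{proof}
Take $Y_0$ from Lemma~\ref{lem:fresh}(ii) with $F=A(X)$, and let $Y:=Y_0\cap\ker A\cap\ker\varphi$. For $u\in X$ we have $e^{mA'}u-e^{mA}u\in Y$ by \eqref{eq:modY}, and $e^{mA}u-u\in F$. Hence $\varphi(e^{mA'}u)=\varphi(e^{mA}u)$ and $\|e^{mA}u-u\|\leq2\|e^{mA'}u-u\|$. The last inequality gives
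\[
\|u\|+\|e^{mA}u\|\leq4\bigl(\|u\|+\|e^{mA'}u\|\bigr),
\]
and the result follows.
\end{proof}

The next lemma is an adjoint form of the known computation showing that the identity plus a backward shift is mixing; compare \cite[Theorem~2.2]{BM}.

\begin{lemma}\label{lem:decay}
Let $A\in\Lop(X)$, $\psi\in X^*$ and $r\in\N$. If $\psi A^{2r}=0$, then $\rho_m(A,\psi A^r)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Define a linear map $\Gamma$ from the polynomials of degree less than $2r$ to $X^*$ by $\Gamma(t^j/j!):=\psi A^{2r-1-j}$. Then $\Gamma(p')=\Gamma(p)A$, so $\Gamma(p(m+\cdot))=\Gamma(p)e^{mA}$ by Taylor's formula. Let
\[
p_m(t):=\frac{t^{r-1}}{(r-1)!}\Bigl(1-\frac tm\Bigr)^r .
\]
Coefficientwise, $p_m(t)\to t^{r-1}/(r-1)!$ and $p_m(m+t)\to0$. Thus $\Gamma(p_m)\to\psi A^r$ and $\Gamma(p_m)e^{mA}\to0$. Now apply \eqref{eq:witness}.
\end{proof}

\begin{lemma}\label{lem:enlarge}
Let $A\in\Lop(X)$ be nilpotent and of finite rank, let $g\in X$, and let $M_0$ be a finite-dimensional $A$-invariant subspace. If $0<\beta<\dist(g,M_0)$, there is a finite-dimensional $A$-invariant subspace $M\supset M_0$ with $\dist(g,M)=\beta$.
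\end{lemma}

\begin{proof}
Suppose that $A^r=0$. The subspaces
\[
M_i:=M_0+\spn\{A^jg:r-i\leq j<r\}\qquad(0\leq i\leq r)
\]
are invariant, and $g\in M_r$. Choose $i<r$ with $\dist(g,M_i)>\beta\geq\dist(g,M_{i+1})$, and set $a:=A^{r-i-1}g$. Then $a\notin M_i$, $Aa\in M_i$ and $M_{i+1}=M_i+\K a$.

Take a norm-one functional $\psi$ vanishing on $M_i$ with $\psi(g)>\beta$. Since $\ker A\cap\ker\psi$ is infinite-dimensional, it contains a vector $b\notin M_{i+1}$. For $0\leq t\leq1$, the subspace
\[
M(t):=M_i+\K\bigl((1-t)a+tb\bigr)
\]
is invariant. The class of $(1-t)a+tb$ in $X/M_i$ is never zero, so $t\mapsto\dist(g,M(t))$ is continuous. This function is at most $\beta$ at $t=0$ and at least $\psi(g)>\beta$ at $t=1$. Hence it takes the value $\beta$.
\end{proof}

\section{Construction of the operator}\label{sec:construction}

Let $\eps$, $\Ical$ and $\theta$ be as in Theorem~A. After fixing the targets, we describe the finite blocks that move an orbit. We then introduce a class of nilpotent operators with enough invariant subspaces to approximate every target. In the last subsection we combine the two in a recursion.

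\subsection{Choice of parameters}

Fix $g\in X$ and $g^*\in X^*$ with $\|g\|=\|g^*\|=g^*(g)=1$. Put
\[
L:=\spn\{g\},\qquad
\kappa:=\frac{\min\{\eps,1-\eps\}}{20},\qquad
\nu(y):=\|y\|-\frac{\kappa^3}{2}\|y-g^*(y)g\|\quad(y\in X).
\]
Then $\kappa\leq1/40$. The function $\nu$ is continuous, and $\nu(y)\leq\|y\|$ with equality only for $y\in L$. For $s\in\N$, let
\[
\eps_s:=
\begin{cases}
\eps-2^{-s}\kappa,&\text{if }\Ical=[\eps,1),\\
\eps+2^{-s}\kappa,&\text{if }\Ical=(\eps,1),
\end{cases}
\qquad\text{and}\qquad
\eta_s:=\frac{4^{-s}\kappa}{15}.
\]
Take a dense sequence $(q_s)_{s\in\N}$ in $X$. Let $\Qcal_s$ be a finite set containing $q_1,\ldots,q_s$ and an $\eta_s$-net of the compact set $\{y\in L:\|y\|\leq s\}$. List the elements of $\Qcal_1$, then those of $\Qcal_2$, and so on, as a sequence $(y_k)_{k\in\N}$. If the $k$-th term comes from the list of $\Qcal_s$, set
\[
\beta_k:=\eps_s\qquad\text{and}\qquad\gamma_k:=\eta_s .
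\]
Thus $|\beta_k-\eps|\leq\kappa$, $\beta_k\to\eps$, and $(\gamma_k)$ is nonincreasing with limit $0$.

\subsection{Finite blocks}

Fix $r\in\N$. Let $E_r$ be the space with basis $a_0,\ldots,a_{2r-1},b_0,\ldots,b_{2r-1}$, equipped with the corresponding $\ell_1$-norm. Define $D\in\Lop(E_r)$ by
\[
Da_j:=a_{j+1},\quad Db_j:=b_{j+1}\quad(0\leq j<2r-1),
\qquad Da_{2r-1}=Db_{2r-1}:=0 .
\]
A small nilpotent perturbation of $D$ can move $a_0$ to $b_0$ while certain functionals remain under control at all large times.

\begin{lemma}\label{lem:block}
There are operators $D_n\in\Lop(E_r)$, $n\in\N$, with the following properties.
\begin{enumerate}
\item[\rm(i)] $D_n^{4r}=0$ and $e^{nD_n}a_0=b_0$ for all $n$, and $D_n\to D$.
\item[\rm(ii)] Suppose that $\ell\in E_r^*$ vanishes on every $b_j$, and on every $a_j$ with $j\geq r$. Then there is $C>0$ such that
\[
\rho_m(D_n,\ell)\leq\frac{C}{\min\{m,n\}}\qquad(m,n\in\N).
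\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of polynomials of degree less than $4r$. Define a bilinear pairing between $\mathcal P$ and $E_r$ by
\[
\langle p,a_j\rangle_n:=p^{(j)}(0),\qquad
\langle p,b_j\rangle_n:=p^{(j)}(n)\qquad(0\leq j<2r).
\]
Both spaces have dimension $4r$, and a nonzero element of $\mathcal P$ cannot have two zeros of order $2r$. So the pairing is nondegenerate, and we may define $D_n$ by $\langle p,D_nw\rangle_n=\langle p',w\rangle_n$. Then $D_n^{4r}=0$ and
\begin{equation}\label{eq:translation}
\langle p,e^{mD_n}w\rangle_n=\langle p(m+\cdot),w\rangle_n .
\end{equation}
In particular, $e^{nD_n}a_0=b_0$.

The operators $D_n$ and $D$ agree on $a_j$ and $b_j$ for $j<2r-1$. By nondegeneracy for $n=1$, there are scalars $c_j,d_j$ such that
\[
p^{(2r)}(0)=\sum_{j<2r}\bigl(c_jp^{(j)}(0)+d_jp^{(j)}(1)\bigr)\qquad(p\in\mathcal P).
\]
Applying this to $t\mapsto p(nt)$ gives
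\[
D_na_{2r-1}=\sum_{j<2r}n^{j-2r}(c_ja_j+d_jb_j)\longrightarrow0 .
\]
The same argument, starting from $p^{(2r)}(1)$, gives $D_nb_{2r-1}\to0$. This proves (i).

For (ii), let $\mu:=\min\{m,n\}$ and define
\[
q(t):=\sum_{j<r}\ell(a_j)\frac{t^j}{j!},\qquad
\chi(t):=\frac{(m-t)(n-t)(m+n-t)}{mn(m+n)},\qquad
p:=q\chi^r .
\]
Note that $p\in\mathcal P$. We have
\begin{equation}\label{eq:at-zero}
|p-q|\leq|q|\bigl((1+1/\mu)^{3r}-1\bigr)\leq\frac{8^r|q|}{\mu}.
\end{equation}
Also,
\[
|\chi(m+\cdot)|\leq\frac{(1+|m-n|)(1+n)}{mn(m+n)}\leq\frac2m,
\qquad
|\chi(m+n+\cdot)|\leq\frac{(1+m)(1+n)}{mn(m+n)}\leq\frac4{m+n},
\]
and $|\chi(n+\cdot)|\leq2/n$ by symmetry. Hence, for $c\in\{m,n,m+n\}$,
\begin{equation}\label{eq:at-nodes}
|p(c+\cdot)|\leq|q|(2c)^{r-1}\Bigl(\frac4c\Bigr)^r\leq\frac{8^r|q|}{\mu}.
\end{equation}

Let $\psi:=\langle p,\cdot\rangle_n\in E_r^*$. The values of $\psi-\ell$ at $a_j$ and $b_j$ are $(p-q)^{(j)}(0)$ and $p^{(j)}(n)$. By \eqref{eq:translation}, the values of $\psi e^{mD_n}$ at these vectors are $p^{(j)}(m)$ and $p^{(j)}(m+n)$. By \eqref{eq:at-zero} and \eqref{eq:at-nodes}, all these numbers have modulus at most $(2r)!\,8^r|q|/\mu$. Since $q$ does not depend on $m$ or $n$, (ii) follows from \eqref{eq:witness}.
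\end{proof}

\subsection{Auxiliary estimates}

We work with nilpotent operators whose nonzero positive powers are close to operators of rank two.

\begin{definition}\label{def:adm}
Let $r\in\N$. A finite-rank operator $A\in\Lop(X)$ is \emph{$r$-admissible} if $A^r=0$ and there are operators
\[
B_j,W_j:\K^2\to X,\qquad\Psi_j,\Phi_j:X\to\K^2\qquad(1\leq j<r)
\]
such that, for all $1\leq i,j<r$,
\begin{equation}\label{eq:adm1}
\Psi_iB_j=\Phi_iW_j=\delta_{ij}I_{\K^2},\quad
\Phi_iB_j=0,\quad g^*B_j=0,\quad\Phi_jg=0,\quad\|W_j\|\leq2^{-j},
\end{equation}
and
\begin{equation}\label{eq:adm2}
\sum_{1\leq j<r}\|\Psi_j\|\,\|A^j-B_j\Phi_j\|<\frac{\kappa^7}{4}.
\end{equation}
\end{definition}

\begin{remark}\label{rem:open}
The zero operator is $1$-admissible. If $A$ is $r$-admissible, then so is every finite-rank $A'$ which satisfies $(A')^r=0$ and is close enough to $A$, because the inequality \eqref{eq:adm2} is strict.
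\end{remark}

\begin{lemma}\label{lem:raise}
Let $A$ be $r$-admissible and let $r'>r$. Let $Y\subset X$ have finite codimension and let $F\subset X$ be finite-dimensional. Then there are $r'$-admissible operators $A'$, arbitrarily close to $A$ in the nuclear norm, such that $(A'-A)(X)\subset Y$ and $A'=A$ on $F$.
\end{lemma}

\begin{proof}
By iteration, it suffices to treat $r'=r+1$. Enlarge $F$ so that it contains $g$ and the ranges of $A$, $B_j$ and $W_j$. Shrink $Y$ so that $g^*$, $A$, $\Psi_j$ and $\Phi_j$ vanish on it. Lemma~\ref{lem:fresh}(i), with $E=(\K^2)^{r+1}$, provides operators $\iota_i:\K^2\to Y$ and $\pi_i:X\to\K^2$, $0\leq i\leq r$, such that $\pi_i\iota_j=\delta_{ij}I_{\K^2}$ and $\pi_i(F)=\{0\}$. For $\tau>0$, put
\[
J:=\sum_{i=0}^{r-1}\iota_{i+1}\pi_i,\qquad A':=A+\tau J .
\]
Since $AJ=JA=0$, we have $(A')^r=\tau^r\iota_r\pi_0$ and $(A')^{r+1}=0$. Choose $c>0$ with $c\|\iota_0\|\leq2^{-r}$, and set
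\[
W_r:=c\iota_0,\qquad\Phi_r:=c^{-1}\pi_0,\qquad
B_r:=c\tau^r\iota_r,\qquad\Psi_r:=c^{-1}\tau^{-r}\pi_r .
\]
By the choice of $F$ and $Y$, the relations \eqref{eq:adm1} hold for $1\leq i,j\leq r$. The new term in \eqref{eq:adm2} vanishes, since $(A')^r=B_r\Phi_r$. The other terms tend to their former values as $\tau\to0$. So $A'$ is $(r+1)$-admissible for all small $\tau$.
\end{proof}

The following lemma replaces the Hilbert space geometry of \cite{FPPR}, and it is the reason for Definition~\ref{def:adm}.

\begin{lemma}\label{lem:coding}
Let $A$ be $r$-admissible, let $|\beta-\eps|\leq\kappa$, and let $y\in X$. There are $z\in X$ and $\varphi\in X^*$ such that
\[
\|z-y\|\leq\beta\nu(y),\qquad\|\varphi\|=1,\qquad\varphi(g)=\beta,\qquad
\varphi(A^jz)=0\quad(j\in\Nzero).
\]
\end{lemma}

\begin{proof}
Note that $19\kappa\leq\beta\leq1-19\kappa$. It is enough to find a finite-dimensional $A$-invariant subspace $M$ with
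\begin{equation}\label{eq:goal}
\dist(g,M)=\beta\qquad\text{and}\qquad\dist(y,M)\leq\beta\nu(y).
\end{equation}
Indeed, we then take for $z$ a point of $M$ nearest to $y$, and obtain $\varphi$ vanishing on $M$ from the Hahn--Banach theorem. If $y\in L$, then \eqref{eq:goal} follows from Lemma~\ref{lem:enlarge} with $M_0=\{0\}$.

Let $y\notin L$. After multiplying $y$ by a nonzero scalar, we may assume that
\[
y=\alpha g+y',\qquad\alpha\geq0,\qquad g^*(y')=0,\qquad\|y'\|=1 .
\]
Then $\|y\|\geq\max\{\alpha,1/2\}$ and $\nu(y)=\|y\|-\kappa^3/2$. Let $Z:=\bigcap_{1\leq j<r}\ker\Phi_j$, with $Z=X$ if $r=1$. This subspace contains the range of each $B_j$. We choose a number $\sigma$, a vector $y''$, a norm-one functional $h$, and vectors $\xi_j\in\K^2$ of norm $\kappa^4$, according to two cases.
\begin{itemize}
\item If $\dist(y',Z)\geq\kappa^2$, let $\sigma:=\kappa^2$ and $y'':=y'$. Take $h$ vanishing on $Z$ with $h(y')\geq\sigma$, and take $\xi_j$ with $\|\Phi_jy'+\xi_j\|\geq\kappa^4$.
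\item If $\dist(y',Z)<\kappa^2$, let $\sigma:=1$ and take $y''\in Z$ with $\|y''-y'\|<\kappa^2$. Take $h$ with $h(y')=1$, and take $\xi_j$ in the kernel of the linear form $hB_j$ on $\K^2$.
\end{itemize}
Set
\[
w:=y''-y'+\sum_{1\leq j<r}W_j\xi_j,\qquad u:=y'+\kappa\sigma g+w .
\]
By \eqref{eq:adm1}, $\Phi_ju=\Phi_jy''+\xi_j$. In both cases we therefore have
\begin{equation}\label{eq:u1}
\|\Phi_ju\|\geq\kappa^4,\qquad h(B_j\Phi_ju)=g^*(B_j\Phi_ju)=0\qquad(1\leq j<r),
\end{equation}
and
\begin{equation}\label{eq:u2}
\|w\|\leq2\kappa^2\sigma,\qquad\|u\|\leq2,\qquad
|g^*(u)|\leq2\kappa\sigma,\qquad|h(u)|\geq(1-2\kappa)\sigma .
\end{equation}

We claim that $g$ is far from the invariant subspace $M_0:=\spn\{A^ju:0\leq j<r\}$. Write an element $v=\sum_{j<r}\lambda_jA^ju$ of $M_0$ as
\[
v=\lambda_0u+b+d,\qquad
b:=\sum_{1\leq j<r}\lambda_jB_j\Phi_ju,\qquad
d:=\sum_{1\leq j<r}\lambda_j(A^j-B_j\Phi_j)u .
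\]
For $j\geq1$ we have $\Psi_jb=\lambda_j\Phi_ju$, so $|\lambda_j|\leq\kappa^{-4}\|\Psi_j\|\,\|b\|$. By \eqref{eq:adm2},
\[
\|d\|\leq\frac{\kappa^3}{2}\|b\|\leq\frac{\kappa^3}{2}\bigl(\|v\|+2|\lambda_0|+\|d\|\bigr).
\]
Since $\kappa^2\leq\sigma$, this implies
\begin{equation}\label{eq:d}
\|d\|\leq\kappa^3\bigl(\|v\|+2|\lambda_0|\bigr)\leq\kappa\bigl(\|v\|+2\sigma|\lambda_0|\bigr).
\end{equation}
By \eqref{eq:u1}, $h(b)=g^*(b)=0$. Applying $h$ to $v$ and using \eqref{eq:u2}, we get $(1-2\kappa)\sigma|\lambda_0|\leq\|v\|+\|d\|$. With \eqref{eq:d}, this gives $(1-4\kappa)\sigma|\lambda_0|\leq(1+\kappa)\|v\|$, and hence $\sigma|\lambda_0|\leq2\|v\|$. Applying $g^*$ now yields
\[
|g^*(v)|\leq2\kappa\sigma|\lambda_0|+\|d\|\leq9\kappa\|v\| .
\]
Thus $\|g-v\|\geq1-18\kappa$ if $\|v\|\leq2$, while $\|g-v\|\geq1$ otherwise. Therefore $\dist(g,M_0)>\beta$.

Lemma~\ref{lem:enlarge} gives a finite-dimensional invariant subspace $M\supset M_0$ with $\dist(g,M)=\beta$. We have $u\in M$ and $y-u=(\alpha-\kappa\sigma)g-w$. Moreover, $|\alpha-\kappa\sigma|\leq\|y\|-\kappa\sigma$, because $\|y\|\geq\max\{\alpha,2\kappa\sigma\}$. Since $2\kappa\leq\beta/2$, we conclude that
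\[
\dist(y,M)\leq\beta(\|y\|-\kappa\sigma)+2\kappa^2\sigma
\leq\beta\Bigl(\|y\|-\frac{\kappa\sigma}{2}\Bigr)\leq\beta\nu(y).
\qedhere
\]
\end{proof}

\subsection{Construction of the generator}\label{subsec:generator}

We now describe one stage of the recursion. A new functional takes over from the old one at some time $m'$, and no time is left uncontrolled.

\begin{lemma}\label{lem:step}
Let $A$ be $r$-admissible, and let $\widetilde\varphi\in X^*$, $x,y\in X$, $|\beta-\eps|\leq\kappa$, $\eta>0$ and $\widetilde m\in\N$. There are a $4r$-admissible operator $A'$, a vector $x'$, a functional $\varphi$, and integers $m'>\widetilde m$ and $n\geq1$ such that:
\begin{enumerate}
\item[\rm(i)] $\nuc{A'-A}<\eta$, $\|x'-x\|<\eta$ and $\|e^{nA'}x'-y\|<\beta\nu(y)+\eta$;
\item[\rm(ii)] $\|\varphi\|=1$, $\varphi(g)=\beta$, and $\rho_m(A',\varphi)\leq\eta$ for all $m\geq m'$;
\item[\rm(iii)] $\rho_m(A',\widetilde\varphi)<4\rho_m(A,\widetilde\varphi)+\eta$ for $1\leq m<m'$.
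\end{enumerate}
\end{lemma}

\begin{proof}
Take $z$ and $\varphi$ from Lemma~\ref{lem:coding}. Let $Y$ be the intersection of $\ker\varphi$ with the subspace that Lemma~\ref{lem:stable} associates with $A$ and $\widetilde\varphi$. We first construct $4r$-admissible operators $U_1,U_2,U_3$ with
\begin{equation}\label{eq:Ui}
\nuc{U_i-A}<\eta,\qquad(U_i-A)(X)\subset Y\qquad(i=1,2,3).
\end{equation}
By \eqref{eq:modY}, any such operators satisfy
\begin{equation}\label{eq:phiU}
\varphi U_i^j=\varphi A^j\qquad(j\in\Nzero).
\end{equation}

\smallskip\noindent
\emph{Step 1: raising the order.} Apply Lemma~\ref{lem:raise} with $r'=4r$ and with the $A$-invariant subspace $F:=A(X)+\spn\{x,z\}$. We obtain a $4r$-admissible $U_1$ which satisfies \eqref{eq:Ui} and agrees with $A$ on $F$. In particular, $U_1^rx=U_1^rz=0$.

\smallskip\noindent
\emph{Step 2: controlling $\varphi$.} By Lemma~\ref{lem:fresh}(i), there is a biorthogonal system $(v_j,v_j^*)_{0\leq j<r}$ with $v_j\in Y\cap\ker U_1$ and $v_j^*U_1=0$. For $\tau>0$, define
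\[
Ju:=\varphi(u)v_0+\sum_{j=1}^{r-1}v_{j-1}^*(u)v_j,\qquad U_2:=U_1+\tau J .
\]
Then $U_1J=0$ and $J^{r+1}=0$. Also $JU_1^r=0$, because $\varphi U_1^r=\varphi A^r=0$. Consequently,
\[
U_2^k=\sum_{i=0}^k\tau^iJ^iU_1^{k-i}=U_1^k\qquad(k\geq2r).
\]
Hence $U_2^{4r}=0$ and
\begin{equation}\label{eq:depth}
U_2^{2r}x=U_2^{2r}z=0 .
\end{equation}
By Remark~\ref{rem:open}, we can fix $\tau$ so small that $U_2$ is $4r$-admissible and satisfies \eqref{eq:Ui}. We have $v_0^*U_2=\tau\varphi$ and $v_j^*U_2=\tau v_{j-1}^*$ for $1\leq j<r$. So $\psi:=\tau^{-r}v_{r-1}^*$ satisfies $\psi U_2^r=\varphi$, and $\psi U_2^{2r}=0$ by \eqref{eq:phiU}. Lemma~\ref{lem:decay} gives
\begin{equation}\label{eq:decay}
\lim_{m\to\infty}\rho_m(U_2,\varphi)=0 .
\end{equation}

\smallskip\noindent
\emph{Step 3: inserting a block.} By Lemma~\ref{lem:fresh}(i), there are $\iota:E_r\to Y\cap\ker U_2$ and $\pi:X\to E_r$ such that
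\[
\pi\iota=I_{E_r},\qquad\pi U_2=0,\qquad\pi x=\pi z=0 .
\]
For $t>0$, let $\Delta_t\in\Lop(E_r)$ multiply $a_j$ and $b_j$ by $t^{j+1}$. Then $\Delta_tD\Delta_t^{-1}=tD$. Replacing $(\iota,\pi)$ by $(\iota\Delta_t,\Delta_t^{-1}\pi)$ preserves the relations above and multiplies $\iota a_0$, $\iota b_0$ and $\iota D\pi$ by $t$. The operator
\[
U_3:=U_2+\iota D\pi
\]
satisfies $U_3^{4r}=U_2^{4r}+\iota D^{4r}\pi=0$. We may therefore assume that $U_3$ is $4r$-admissible and satisfies \eqref{eq:Ui}, and that $\|\iota a_0\|<\eta$ and $\|\iota b_0\|<\eta$. From now on $\iota$ and $\pi$ are fixed.

Define $\Lambda:E_r\to X$ by $\Lambda a_j:=U_2^jx$ and $\Lambda b_j:=U_2^jz$. Then $\pi\Lambda=0$, and $U_2\Lambda=\Lambda D$ by \eqref{eq:depth}. Put
\[
S:=\iota+\Lambda,\qquad P:=I_X-S\pi .
\]
Since $\pi S=I_{E_r}$, we have $X=\ker\pi\oplus S(E_r)$, and $P$ is the projection onto the first summand. This summand is $U_2$-invariant. With $D_n$ as in Lemma~\ref{lem:block}, let
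\[
V_n:=U_2P+SD_n\pi\qquad(n\in\N).
\]
Thus $V_n$ is the direct sum of the restriction of $U_2$ to $\ker\pi$ and a copy of $D_n$. It follows that $V_n^{4r}=0$ and
\begin{equation}\label{eq:split}
e^{mV_n}=e^{mU_2}P+Se^{mD_n}\pi,\qquad
Pe^{mV_n}=e^{mU_2}P,\qquad\pi e^{mV_n}=e^{mD_n}\pi .
\end{equation}
On the other hand, $U_2P=U_2-\Lambda D\pi$, and so
\begin{equation}\label{eq:limit}
V_n=U_3+S(D_n-D)\pi\longrightarrow U_3
\end{equation}
in the nuclear norm.

Let $x':=Sa_0=x+\iota a_0$. Then $\|x'-x\|<\eta$, and for every $n$ we have $e^{nV_n}x'=Sb_0=z+\iota b_0$. Hence
\begin{equation}\label{eq:hit}
\|e^{nV_n}x'-y\|<\beta\nu(y)+\eta .
\end{equation}
Next, let $\ell:=\varphi S$. Since $\varphi\iota=0$, \eqref{eq:phiU} gives $\ell(a_j)=\varphi(A^jx)$, which is zero for $j\geq r$, and $\ell(b_j)=\varphi(A^jz)=0$ for all $j$. So Lemma~\ref{lem:block}(ii) applies to $\ell$. From $\varphi=\varphi P+\ell\pi$ and \eqref{eq:split}, we obtain
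\begin{equation}\label{eq:uniform}
\begin{aligned}
\rho_m(V_n,\varphi)&\leq\|P\|\rho_m(U_2,\varphi)+\|\pi\|\rho_m(D_n,\ell)\\
&\leq\|P\|\rho_m(U_2,\varphi)+\frac{C\|\pi\|}{\min\{m,n\}},
\end{aligned}
\end{equation}
where $P$, $\pi$ and $C$ do not depend on $m$ or $n$.

\smallskip\noindent
\emph{Step 4: choosing the times.} By \eqref{eq:decay} and \eqref{eq:uniform}, there is $m'>\widetilde m$ such that $\rho_m(V_n,\varphi)\leq\eta$ whenever $m,n\geq m'$. By \eqref{eq:Ui} and the choice of $Y$, we have $\rho_m(U_3,\widetilde\varphi)\leq4\rho_m(A,\widetilde\varphi)$ for all $m$. Now use \eqref{eq:limit}, Remark~\ref{rem:open} and the continuity of $\rho_m$. They allow us to choose $n\geq m'$ so large that $A':=V_n$ is $4r$-admissible, $\nuc{A'-A}<\eta$, and the finitely many inequalities in (iii) hold. Property (ii) holds by the choice of $m'$, and \eqref{eq:hit} completes (i).
\end{proof}

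Start with $A_0:=0$, $x_0:=0$, $\varphi_0:=0$ and $m_0:=1$. We construct $4^k$-admissible operators $A_k$, vectors $x_k$, functionals $\varphi_k$, and positive integers $n_k$ and $m_k>m_{k-1}$ such that, for every $k\in\N$:
\begin{enumerate}
\item[(a)] $\nuc{A_k-A_{k-1}}<2^{-k}\log(1+\theta)$ and $\|x_k-x_{k-1}\|<2^{-k}$;
\item[(b)] $\|\varphi_k\|=1$, $\varphi_k(g)=\beta_k$, and $\rho_m(A_k,\varphi_k)\leq\gamma_k$ for $m\geq m_k$;
\item[(c)] $\|e^{n_iA_k}x_k-y_i\|<\beta_i\nu(y_i)+\gamma_i$ for $1\leq i\leq k$;
\item[(d)] $\rho_m(A_k,\varphi_i)<5\gamma_i$ for $1\leq i<k$ and $m_i\leq m<m_{i+1}$.
\end{enumerate}
Suppose that stage $k-1$ is complete. Conditions (c) and (d) at that stage are finitely many strict inequalities, so they persist under small changes of $A_{k-1}$ and $x_{k-1}$. Choose $0<\eta\leq\gamma_k$ so small that changes of size less than $\eta$ preserve these inequalities and satisfy (a). Apply Lemma~\ref{lem:step} with this $\eta$ and with
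\[
(A,\widetilde\varphi,x,y,\beta,\widetilde m)=(A_{k-1},\varphi_{k-1},x_{k-1},y_k,\beta_k,m_{k-1}).
\]
Let $(A_k,x_k,\varphi_k,m_k,n_k):=(A',x',\varphi,m',n)$. Part (i) of the lemma gives (a) and (c), and part (ii) gives (b). For $k\geq2$, the only new case of (d) is $i=k-1$. It follows from part (iii), from (b) at stage $k-1$, and from $\eta\leq\gamma_{k-1}$. This completes the recursion.

By (a), the operators $A_k$ converge to a nuclear operator $A$ with $\nuc{A}<\log(1+\theta)$, and the vectors $x_k$ converge to some $x\in X$. Passing to the limit in (c) and (d), we obtain, for all $k\in\N$,
\begin{equation}\label{eq:upper}
\|e^{n_kA}x-y_k\|\leq\beta_k\nu(y_k)+\gamma_k
\end{equation}
and
\begin{equation}\label{eq:lower}
|\varphi_k(e^{mA}u)|\leq5\gamma_k\bigl(\|u\|+\|e^{mA}u\|\bigr)
\qquad(u\in X,\ m_k\leq m<m_{k+1}).
\end{equation}

\section{Main result}\label{sec:main}

It remains to deduce the theorem from \eqref{eq:upper} and \eqref{eq:lower}.

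\begin{proof}[Proof of Theorem~A]
Let $A$ and $x$ be as in Subsection~\ref{subsec:generator}, and put $T:=e^A$. Then $T$ is invertible, $T-I_X$ is nuclear, and
\[
\nuc{T-I_X}\leq e^{\nuc{A}}-1<\theta .
\]

We begin by excluding every $\delta\in(0,1)\setminus\Ical$. There is $k_0\in\N$ such that
\begin{equation}\label{eq:gap}
\beta_k-15\gamma_k>\delta\qquad(k\geq k_0).
\end{equation}
Indeed, if $\Ical=[\eps,1)$, then $\delta<\eps$ and the left-hand side tends to $\eps$. If $\Ical=(\eps,1)$, then $\delta\leq\eps$ and the left-hand side has the form $\eps+\kappa(2^{-s}-4^{-s})>\eps$.

Given $u\in X$, choose $R>\|u\|$ with $\|T^mu\|<(1-\delta)R$ for $0\leq m<m_{k_0}$. Suppose that $\|T^mu-Rg\|\leq\delta R$ for some $m\in\Nzero$. Then $m\geq m_{k_0}$, so $m_k\leq m<m_{k+1}$ for some $k\geq k_0$. Also $\|T^mu\|\leq2R$. By (b) and \eqref{eq:lower},
\[
\beta_kR=\varphi_k(Rg)\leq\|Rg-T^mu\|+|\varphi_k(T^mu)|\leq\delta R+15\gamma_kR,
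\]
which contradicts \eqref{eq:gap}. Hence no vector $u$ is $\delta$-hypercyclic for $T$.

Next we show that $x$ is $\delta$-hypercyclic for every $\delta\in\Ical$. Each $q_i$ belongs to $\Qcal_s$ for all $s\geq i$. So \eqref{eq:upper} gives $\inf_n\|T^nx-q_i\|\leq\eps\nu(q_i)$. By density and continuity,
\begin{equation}\label{eq:distance}
\inf_{n\in\Nzero}\|T^nx-y\|\leq\eps\nu(y)\leq\eps\|y\|\qquad(y\in X).
\end{equation}
Thus $x$ is $\delta$-hypercyclic for all $\delta\in(\eps,1)$.

Suppose now that $\Ical=[\eps,1)$, and let $y\neq0$. If $y\notin L$, then $\nu(y)<\|y\|$, and \eqref{eq:distance} provides $n$ with $\|T^nx-y\|<\eps\|y\|$. If $y\in L$, then for each integer $s\geq\|y\|$ there is a term $y_k$ in the list of $\Qcal_s$ with $\|y_k-y\|\leq\eta_s$. By \eqref{eq:upper},
\[
\|T^{n_k}x-y\|\leq\eps_s\|y_k\|+2\eta_s\leq\eps_s\|y\|+3\eta_s
=\eps\|y\|-\kappa\Bigl(2^{-s}\|y\|-\frac{4^{-s}}5\Bigr).
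\]
For large $s$, the right-hand side is less than $\eps\|y\|$. So $x$ is $\eps$-hypercyclic. We have proved that $\Ical(T)=\Ical$ in both cases.

Finally, suppose that $u$ is $\delta$-hypercyclic for $T^{-1}$, with $0<\delta<1$. By the Riesz lemma, $\spn\{T^{-j}u:j\in\Nzero\}$ is dense, so it contains a vector $v$ with $\|v-g\|<\eps/2$. Approximating nonzero vectors that tend to $0$, we find integers $j_l$ with $T^{-j_l}u\to0$. Since $u\neq0$, necessarily $j_l\to\infty$. As $v$ is a polynomial in $T^{-1}$ applied to $u$, we also have $T^{-j_l}v\to0$. For large $l$, let $k=k(l)$ satisfy $m_k\leq j_l<m_{k+1}$. Applying \eqref{eq:lower} to the vector $T^{-j_l}v$, we get
\[
\beta_k-\frac\eps2\leq|\varphi_k(v)|\leq5\gamma_k\bigl(\|T^{-j_l}v\|+\|v\|\bigr).
\]
As $l\to\infty$, the left-hand side tends to $\eps/2$ and the right-hand side tends to $0$. This contradiction shows that $\Ical(T^{-1})=\emptyset$.
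\end{proof}

\end{document}
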